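\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\def\Z{\mathbb{Z}}
\def\CF{\widehat{\operatorname{CF}}}
\def\HFK{\widehat{\operatorname{HFK}}}
\def\HF{\widehat{\operatorname{HF}}}
\def\D{\mathcal{D}}
\def\s{\mathfrak{s}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\w{\mathbf{w}}
\def\z{\mathbf{z}}
\def\p{\mathbf{p}}
\def\minus{\smallsetminus}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title[Small Complexes in Cyclic Branched Covers]{Small Complexes for Knot Floer Homology in Cyclic Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a $c$-crossing projection of a knot $K$, we construct a combinatorial complex with $2^{O(mc)}$ generators that computes the knot Floer homology of the lift of $K$ to its $m$-fold cyclic branched cover $\Sigma^m(K)$, together with the spectral sequence to $\HF(\Sigma^m(K))$. The exponent is optimal up to a constant factor. When $m=2$ and $K$ is alternating, we show that the summand in the canonical spin$^c$ structure is isomorphic to $\HFK(S^3,K)$. This proves the alternating case of a conjecture of Levine.
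\end{abstract}

\maketitle

\section{Introduction}

A nulhomologous knot $K$ in a closed, oriented three-manifold $Y$ filters the Heegaard Floer complex of $Y$ \cite{OSzKnot, R}. We write $\CF(Y,K)$ for this filtered complex. The homology of its associated graded complex is the knot Floer homology $\HFK(Y,K)$. For $K\subset S^3$, let $\tilde K$ be the preimage of $K$ in the $m$-fold cyclic branched cover $\Sigma^m(K)$. The groups $\HFK(\Sigma^m(K),\tilde K)$ were first studied by Grigsby \cite{G1,G2}. Levine \cite[Theorem 1]{Lev} showed that the lift of an $n\times n$ grid diagram gives a combinatorial complex with homology $\HFK(\Sigma^m(K),\tilde K)\otimes V^{\otimes n-1}$, where $V$ has generators in (Maslov, Alexander) bigradings $(0,0)$ and $(-1,-1)$. Douroudian and Setayesh \cite{DS} added signs to this complex and proved its invariance combinatorially. Coefficients are in $\Z/2$ unless we say otherwise.

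The lifted grid complex has two drawbacks. The first is its size. Its generators are the perfect matchings of an $n$-regular bipartite graph with $2mn$ vertices, so by the van der Waerden bound \cite{E} there are at least $(n/e)^{mn}$ of them. An alternating knot with crossing number $c$ needs $n\ge c+2$ \cite{BP}, so the exponent has order at least $mc\log c$. The second is that all the basepoints lie in $4m$-gons, so for $m\ge2$ the diagram does not give the spectral sequence to $\HF(\Sigma^m(K))$ combinatorially. We remove both drawbacks.

Our complex $(C,\partial)$ comes from a Heegaard diagram with basepoints $\w$ and $\z$ on the knot and further basepoints $\p$ away from it. The diagram is \emph{good}, meaning that every region containing no point of $\w\cup\p$ is a bigon or a square. A generator is a set of intersection points with one point on each curve. The differential counts empty embedded bigons and squares that miss $\w\cup\p$, and $\z$ defines the filtration. Let $W$ have generators in bigradings $(0,0)$ and $(-1,0)$, and give $V$ and $W$ the zero differential. We shall prove:

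\begin{thm}\label{thm:small}
There is an absolute constant $\lambda$ with the following property. Given a projection of a knot $K\subset S^3$ with $c\ge1$ crossings and an integer $m\ge1$, one can construct, in time polynomial in $mc$, a good diagram with at most $\lambda mc$ intersection points, and integers $n$ and $r$, such that $(C,\partial)$ is filtered chain homotopy equivalent to
\[
\CF(\Sigma^m(K),\tilde K)\otimes V^{\otimes n-1}\otimes W^{\otimes r}.
\]
The equivalence respects spin$^c$ structures and the relative Maslov and Alexander gradings. The complex $C$ has at most $2^{\lambda mc}$ generators, and its spectral sequence, which starts at $\HFK(\Sigma^m(K),\tilde K)\otimes V^{\otimes n-1}\otimes W^{\otimes r}$, can be computed in time $2^{O(mc)}$.

Conversely, for each positive $c$ divisible by $4$, there is a $c$-crossing knot $K$ such that $\dim\HFK(\Sigma^m(K),\tilde K)\ge 2^{mc/4}$ for every $m\ge1$.
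\end{thm}

General algorithms for Heegaard Floer invariants are well known \cite{SW,LOT,MOT}, so the point of Theorem \ref{thm:small} is the bound. Hales, Karabash, and Lock \cite{HKL} analyze the cost of the Sarkar--Wang algorithm. For knots in $S^3$, there are much smaller models than grids \cite{LSV,OSzBord}. We know of no earlier single-exponential bound for the branched covers. Our device of giving each bad region its own basepoint, by adding curves, is adapted from the convenient diagrams of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}.

When $m=2$, there is a canonical spin$^c$ structure $\s_0$ on $\Sigma^2(K)$. On the basis of his computations, Levine conjectured that $\HFK(\Sigma^2(K),\tilde K,\s_0)\cong\HFK(S^3,K)$ whenever the latter is supported on a single diagonal \cite[Conjecture 6.1]{Lev}. The main examples of such knots are the alternating ones. For these we show that no disks need to be counted at all.

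\begin{thm}\label{thm:alt}
If $K$ is alternating, then
\[
\HFK(\Sigma^2(K),\tilde K,\s_0;\Z)\cong\HFK(S^3,K;\Z)
\]
as bigraded groups, up to a shift in the Maslov grading. More precisely, in the lift of the Kauffman state diagram of a reduced alternating projection, the generators in $\s_0$ are exactly the full preimages of the Kauffman states, and the differential vanishes on them.
\end{thm}

Grigsby \cite[Theorem 4.3]{G1} proved this isomorphism for two-bridge knots. Hendricks \cite{H} proved, for all $K$, that the total dimension of the left side over $\Z/2$ is at least that of the right side. Alfieri, Celoria, and Stipsicz \cite{ACS} treated every spin$^c$ structure for the torus knots $T_{2,2k+1}$. They also announced further results on alternating knots, which we have not been able to find. We do not settle Levine's conjecture for non-alternating knots.

Section 2 collects the facts that we need about Heegaard Floer homology. In Section 3, we describe two ways of adding curves to a diagram, and in Section 4 we use them to prove Theorem \ref{thm:small}. Section 5, which is independent of Sections 3 and 4, contains the proof of Theorem \ref{thm:alt}. We close in Section 6 with some observations on the limits of these results.

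\section{Review of Heegaard Floer homology for knots}

A \emph{diagram} $\D=(S,\bm\alpha,\bm\beta)$ is a closed, connected, oriented surface with two transverse families of disjoint simple closed curves, such that all components of $S\minus\bm\alpha$ and $S\minus\bm\beta$ are planar. We call these components the \emph{$\alpha$ pieces} and \emph{$\beta$ pieces}. The diagram determines a three-manifold $Y=H_\alpha\cup_S H_\beta$. The $\alpha$ curves bound disks that cut $H_\alpha$ into balls, one for each $\alpha$ piece, and likewise for $\beta$. Adding a curve to either family, disjoint from the rest of that family, does not change $Y$.

The components of $S\minus(\bm\alpha\cup\bm\beta)$ are the \emph{regions}. The diagram is \emph{cellular} if every region is a polygon. Its \emph{size} $|\D|$ is the number of points of $\bm\alpha\cap\bm\beta$.

Suppose that we have points $\w=\{w_1,\dots,w_n\}$ and $\z=\{z_1,\dots,z_n\}$ such that each piece contains either one point of each set or no point of either. Joining the two points in each piece by an arc, and pushing that arc into the corresponding ball, gives a link. We assume that it is a nulhomologous knot $K$.

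Suppose also that $\p$ is a set of $f$ \emph{free basepoints}, one in each piece that misses $\w$. The diagram is \emph{admissible} if no nonzero periodic domain with multiplicity zero at $\w\cup\p$ has only nonnegative multiplicities. In that case we let $C(\D)$ be the Floer complex that counts holomorphic disks missing $\w\cup\p$. If $D$ is a domain from a generator $\x$ to a generator $\y$, then
\begin{equation}\label{eqn:gradings}
\begin{split}
A(\x)-A(\y)&=n_\z(D)-n_\w(D),\\
M(\x)-M(\y)&=\mu(D)-2n_\w(D)-2n_\p(D).
\end{split}
\end{equation}
In a non-torsion spin$^c$ structure, $M$ is only a cyclic grading. By Lipshitz's formula \cite{Lip}, $\mu(D)=e(D)+n_\x(D)+n_\y(D)$, where $e$ is the Euler measure and the last two terms are the point measures. The function $A$ filters $C(\D)$.

We use two standard results. The first combines invariance with the stabilization formulas for extra basepoints \cite{OSzLink,MOS,Z} and the connected sum formula \cite[Section 7]{OSzKnot}.

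\begin{prop}\label{stab}
For an admissible diagram, there is a filtered chain homotopy equivalence
\[
C(\D)\simeq\CF(Y,K)\otimes V^{\otimes n-1}\otimes W^{\otimes f}
\]
respecting spin$^c$ structures and relative gradings. Taking the connected sum of $Y$ with $S^2\times S^1$, away from $K$, tensors $\CF(Y,K)$ with $W$ in the spin$^c$ structures that are torsion on the new summand. In the other spin$^c$ structures the complex is filtered contractible.
\end{prop}

\begin{prop}[Sarkar and Wang {\cite[Theorems 3.3 and 3.4]{SW}}]\label{nice}
In a good, admissible diagram, the coefficient of $\y$ in $\partial\x$ is the number, modulo $2$, of embedded bigons and squares from $\x$ to $\y$ that miss $\w\cup\p$ and contain no point of $\x$ in their interiors.
\end{prop}

To compare spin$^c$ structures, choose a center in each $\alpha$ disk and each $\beta$ disk. For $q\in\bm\alpha\cap\bm\beta$, let $\gamma_q$ be a path in these disks that runs from the $\alpha$ center through $q$ to the $\beta$ center. Two generators lie in the same spin$^c$ structure exactly when
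\begin{equation}\label{eqn:epsilon}
\epsilon(\x,\y)=\Big[\sum_{q\in\x}\gamma_q-\sum_{q\in\y}\gamma_q\Big]\in H_1(Y;\Z)
\end{equation}
vanishes.

Finally, we recall how diagrams lift \cite{G1}, \cite[Section 3]{Lev}. Let $\pi:\tilde Y\to Y$ be an $m$-fold cyclic cover branched along $K$. Each of the balls above either misses $K$, in which case it has $m$ homeomorphic lifts, or meets $K$ in an unknotted arc, in which case its preimage is a ball containing an unknotted arc of $\tilde K$. Hence the preimages of $S$ and of the curves form a diagram $\tilde\D$ for $(\tilde Y,\tilde K)$, and $|\tilde\D|=m|\D|$. A polygon missing $\w\cup\z$ has $m$ homeomorphic lifts. A $2j$-gon containing one of these points lifts to a single $2jm$-gon.

The full preimage $L(\x)$ of a generator $\x$ is a generator of $\tilde\D$. For $Y=S^3$ and $m=2$, all the generators $L(\x)$ lie in $\s_0$, which is the unique self-conjugate spin$^c$ structure on $\Sigma^2(K)$ \cite[Section 3]{Lev}.

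\section{Adding curves to a Heegaard diagram}

Our first operation places the basepoints of a knot in bigons. Let $\D$ be cellular, and let $\kappa\subset S$ be a simple closed curve that meets $\bm\alpha\cup\bm\beta$, transversely and away from the intersection points. Suppose that $\kappa$ is divided into consecutive arcs $a_1,b_1,\dots,a_n,b_n$, with $n\ge2$, such that each $a_i$ misses $\bm\alpha$ and each $b_i$ misses $\bm\beta$. Label the division points alternately by $\w$ and $\z$.

Choose thin disk neighborhoods $A_i\supset a_i$ and $B_i\supset b_i$ that form a closed chain. That is, consecutive disks meet in a bigon around the common endpoint of their arcs, and the disks are otherwise disjoint. To \emph{encircle} $\kappa$ is to add the curves $\partial A_i$ to $\bm\alpha$ and the curves $\partial B_i$ to $\bm\beta$. We call a region of the new diagram \emph{outer} if it lies in none of these disks.

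\begin{lemma}\label{encircle}
Encircling $\kappa$ produces a cellular diagram in which $\w$ and $\z$ represent the knot $\kappa$. Moreover:
\begin{enumerate}
\item The size increases by $4n+2|\kappa\cap(\bm\alpha\cup\bm\beta)|$.
\item The regions inside the disks are squares, except for $2n$ bigons, each containing one basepoint.
\item The outer regions correspond to the components obtained by cutting the old regions along $\kappa$.
\item Suppose that an old square contains no basepoint and meets $\kappa$ in a single arc joining opposite sides. Then it is divided into three squares.
\end{enumerate}
\end{lemma}

\begin{proof}
The disk $A_i$ contains no $\alpha$ curve. The $\beta$ curves meet it in parallel chords, one for each point of $a_i\cap\bm\beta$ and one for each of the two neighboring disks. The same holds for $B_i$ with the roles exchanged. This proves (1) and (2).

The union of the disks is a regular neighborhood of $\kappa$. Since $\kappa$ meets the old regions in arcs, the outer regions are polygons as described in (3). In (4), the square is cut by two arcs parallel to a pair of its sides and belonging to the same family as those sides. Finally, the new pieces $A_i$ and $B_i$ are the only ones containing basepoints, and the knot that they define is obtained by pushing the arcs of $\kappa$ slightly off $S$.
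\end{proof}

The second operation separates the bad regions from one another. Its cost depends only on how many of them share a piece.

\begin{lemma}\label{separate}
Let $\D$ be a cellular diagram in which certain regions are marked, each by one point. Suppose that every unmarked region is a bigon or a square, and that every piece contains at least one and at most $k$ marked points. Then we can add curves to obtain a cellular diagram $\D'$ such that:
\begin{enumerate}
\item every piece contains exactly one marked point;
\item every unmarked region is a bigon or a square;
\item $|\D'|\le 9^{k-1}|\D|$.
\end{enumerate}
Every piece of $\D$ with only one marked point remains a piece of $\D'$.
\end{lemma}

\begin{proof}
Let $Q$ be an $\alpha$ piece. The $\beta$ curves meet $Q$ in arcs that cut it into polygons. Let $G\subset Q$ be the dual graph, with one vertex in each region and one edge crossing each of these arcs. In a marked region, we take the marked point as the vertex. Then $Q$ is a regular neighborhood of $G$.

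The graph $G$ is connected, it has a marked vertex, and its unmarked vertices have valence one or two. It is therefore a union of \emph{segments}. A segment is an edge path that begins at a marked vertex, passes through unmarked vertices only, and ends either at a marked vertex or at an unmarked vertex of valence one.

Suppose that $Q$ contains at least two marked points, and choose one of them, $p$. Take the union of all segments beginning at $p$. Whenever such a segment ends at a marked point $q\ne p$, shorten it slightly, so that it stops inside the region of $q$ without reaching $q$, and call its new endpoint a \emph{tip}. Let $N$ be a thin regular neighborhood of the resulting graph. Add to $\bm\alpha$ those components of $\partial N$ that pass around at least one tip.

Each remaining component of $\partial N$ runs parallel to a component of $\partial Q$, and the annulus between the two contains no marked point. The union of $N$ with these annuli is a new piece whose only marked point is $p$. Every other new piece meets $G\minus N$, just beyond a tip. Every component of $G\minus N$ contains a marked vertex, so each of these pieces contains a marked point. Thus every new piece has at least one marked point, and fewer than $Q$ had.

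Next, consider the regions of $Q$. In a region whose vertex lies in $N$, the new arcs run parallel to $\alpha$ sides. Each cuts off a square and leaves the vertex in a polygon with the original number of sides. In the region of a marked point $q\neq p$, each new arc cuts off a bigon around a tip and leaves $q$ in a polygon. No other region changes. Hence the diagram is still cellular, and the unmarked regions are still bigons and squares.

The new curves cross each $\beta$ arc of $Q$ at most twice, so the number of $\beta$ arcs in $Q$ at most triples. The total number of $\beta$ arcs in all the $\alpha$ pieces is the size of the diagram.

Apply this step to all $\alpha$ pieces with more than one marked point, and repeat. After at most $k-1$ rounds, every $\alpha$ piece has exactly one marked point, and the size has grown by a factor of at most $3^{k-1}$. We have not changed the $\beta$ pieces or the set of marked points. We may therefore run the same procedure with $\alpha$ and $\beta$ exchanged, and doing so does not change the $\alpha$ pieces.
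\end{proof}

The output is automatically admissible, for the same reason as in \cite{OSS}.

\begin{lemma}\label{admissible}
In the diagram $\D'$, a nonnegative periodic domain with multiplicity zero at every marked point is zero.
\end{lemma}

\begin{proof}
In a piece with a single marked point $p$, every segment begins at $p$. Hence every boundary component of the piece meets the region of $p$. In other words, each side of each curve is adjacent somewhere to a marked region.

The multiplicity of a periodic domain jumps by a constant amount from the left side of a given curve to the right side. Where the region on the left is marked, this jump is nonnegative. Where the region on the right is marked, it is nonpositive. So every jump is zero, and the domain has constant multiplicity, which must be zero.
\end{proof}

\section{Good diagrams for cyclic branched covers}

To apply Lemma \ref{separate}, we need a diagram with a bounded number of bad regions in each piece. In $S^3$, the balls above and below a projection naturally give pieces with about $c$ bad regions. We avoid these two balls by working in $S^2\times S^1$. Throughout this section, implied constants are absolute.

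\begin{lemma}\label{start}
There is a cellular diagram $\D_0$ for $S^2\times S^1$, with a curve $\kappa=a_1\cup b_1\cup\dots\cup a_n\cup b_n$ as in Section 3, such that:
\begin{enumerate}
\item $|\D_0|$, $n$, and $|\kappa\cap(\bm\alpha\cup\bm\beta)|$ are all $O(c)$;
\item each piece contains at most $16$ regions;
\item $\kappa$ meets each region in at most one arc;
\item $\kappa$ is isotopic to a copy of $K$ contained in a ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset S^2$ be the projection, and subdivide each of its edges into three. Inside a face with $l$ sides, draw a smaller $l$-gon and join corresponding corners, forming a collar of $l$ quadrilaterals. Triangulate the smaller polygon in a zigzag, so that each of its vertices meets at most two diagonals. This gives a decomposition of $S^2$ into $O(c)$ embedded triangles and quadrilaterals, in which every vertex has valence at most $8$.

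Divide $S^1$ into four edges, with vertices $0,1,2,3$, and give $S^2\times S^1$ the product cell structure. It has $O(c)$ cells. Its $3$-cells are cubes and triangular prisms, and at most $16$ of them meet at any vertex.

We realize $K$ as a simple edge cycle by following $P\times\{0\}$, except at the overcrossings. At the vertex before an overcrossing we step up to level $1$, and at the vertex after it we step back down. This cycle lies in $D^2\times[0,1]$ for a disk $D^2\subset S^2$, and hence in a ball.

Let $H_\alpha$ be a regular neighborhood of the $1$-skeleton and $S$ its boundary. Take one $\alpha$ curve encircling each edge and one $\beta$ curve along each $2$-cell. The $\alpha$ pieces correspond to vertices, the $\beta$ pieces to $3$-cells, and the regions, which are hexagons, to corners of $3$-cells. The intersection points correspond to sides of $2$-cells. This proves (2) and the bound on $|\D_0|$.

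For each edge of $K$, choose a point of its $\alpha$ curve that is not on $\bm\beta$. For each vertex of $K$, join the two resulting points by an arc in the corresponding $\alpha$ piece, visiting no region twice. These arcs form a simple closed curve $\kappa$ satisfying (3). Each of them, pushed into the ball around its vertex, is unknotted there, so $\kappa$ is isotopic to $K$. Let the $b_i$ be short arcs of $\kappa$ around its crossings with $\bm\alpha$, and let the $a_i$ be the complementary arcs. The rest of (1) follows from (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We encircle the knot, pass to the cover, encircle again, and then separate.

First, encircle $\kappa$ in $\D_0$ using disks $A_i$ and $B_i$, and call the result $\D_1$. By Lemma \ref{encircle}, $|\D_1|=O(c)$. Each region of $\D_0$ yields one or two outer regions. Hence every piece of $\D_1$ other than the $A_i$ and $B_i$ contains between $1$ and $32$ outer regions, and its other regions are squares.

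Next, take the $m$-fold cyclic cover of $S^2\times S^1$ branched along $K$ that is determined by a Seifert surface inside the ball. Its total space is
\[
\tilde Y=\Sigma^m(K)\mathbin{\#}\big(\#^m\, S^2\times S^1\big),
\]
and $\tilde\D_1$ is a cellular diagram for $(\tilde Y,\tilde K)$ of size $O(mc)$. Each $A_i$ or $B_i$ lifts to a single piece, which consists of squares and two $2m$-gons containing basepoints. All other pieces lift homeomorphically.

Choose one lift of each arc $a_i$ and $b_i$. Since each basepoint has a single preimage, these lifts form a simple closed curve $\tilde\kappa$. The disks across which the arcs were pushed into the handlebodies also lift, so $\tilde\kappa$ is isotopic to $\tilde K$. The curve $\tilde\kappa$ passes once through each of the $2m$-gons containing a basepoint. Every other region that it meets is a square inside the preimage of some $A_i$ or $B_i$, and it crosses that square once between opposite sides.

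Encircle $\tilde\kappa$ using disks $A_i'$ and $B_i'$, and call the result $\D_2$. Its size is still $O(mc)$. Mark the following regions of $\D_2$:
\begin{itemize}
\item the lifts of the outer regions of $\D_1$;
\item the two outer regions obtained from each $2m$-gon containing a basepoint;
\item the new bigons containing points of $\w$, which we mark by those points.
\end{itemize}
By Lemma \ref{encircle}, each unmarked region is a square or a bigon containing a point of $\z$. Each $A_i'$ and $B_i'$ contains one marked point. What remains of the preimage of $A_i$ or $B_i$ contains four. Every other piece contains between $1$ and $32$. In particular, these bounds do not depend on $m$.

Now apply Lemma \ref{separate} with $k=32$ to obtain a diagram $\D_3$ of size $O(mc)$. Let $\p$ consist of the marked points not in $\w$, and let $f=|\p|$. The disks $A_i'$ and $B_i'$ are still pieces, so $\w$ and $\z$ still represent $\tilde K$. Every other piece contains exactly one point of $\p$. The diagram is good by Lemma \ref{separate} and admissible by Lemma \ref{admissible}. All the steps are explicit and take polynomial time.

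Set $C=C(\D_3)$. Proposition \ref{nice} shows that $\partial$ is the count described in Section 1. Proposition \ref{stab} gives the stated equivalence, with $r=f+m$.

Choose $\lambda$ so that $|\D_3|\le\lambda mc$. A generator is a set of intersection points, so there are at most $2^{\lambda mc}$ generators. Since the diagram is cellular, it has at most $|\D_3|+2$ regions. An embedded bigon or square is a union of regions, so we can find $\partial$ in time $2^{O(mc)}$ by testing every such union against every generator. The spin$^c$ classes and relative gradings are found by integer linear algebra from \eqref{eqn:gradings} and \eqref{eqn:epsilon}. The spectral sequence is then found by Gaussian elimination, in time polynomial in the number of generators.

For the converse, let $K$ be the connected sum of $j=c/4$ figure-eight knots. The Alexander polynomial of the figure-eight has roots $\rho^{\pm1}$, where $\rho=(3+\sqrt5)/2$. Fox's formula for the order of the first homology therefore gives
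\[
|H_1(\Sigma^m(K);\Z)|=(\rho^m+\rho^{-m}-2)^j,
\]
which is at least $2^{mj}$ when $m\ge2$. For a knot in a rational homology sphere, $\dim\HFK\ge\dim\HF\ge|H_1|$, so the bound follows. When $m=1$, we use $\dim\HFK(S^3,K)\ge\det K=5^j$ instead.
\end{proof}

Since $n$ and $r$ are known, we recover the dimension of $\HFK(\Sigma^m(K),\tilde K)$ by division. When $\Sigma^m(K)$ is a rational homology sphere, for instance when $m$ is a prime power, we recover the relatively bigraded group in each spin$^c$ structure by dividing Poincar\'e polynomials.

\section{Alternating knots and double branched covers}

In this section $m=2$. Theorem \ref{thm:alt} is trivial for the unknot, so fix a reduced alternating projection $P\subset S^2$ with at least one crossing. No face has two corners at the same crossing, and no edge is a loop. Each edge of $P$ is an overstrand at one end, its \emph{tail} $t(e)$, and an understrand at the other, its \emph{head} $h(e)$. Thus every crossing is the tail of two edges and the head of two edges.

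Choose an edge $e_0$, and call the two faces $R_0,R_1$ adjacent to it the \emph{roots}. A \emph{Kauffman state} is a bijection that assigns to each non-root face a crossing at one of its corners.

We use the diagram $\D$ of Ozsv\'ath and Szab\'o \cite{OSzAlt}. The surface $S$ bounds a regular neighborhood of $P$. Each face $R\ne R_0$ gives a curve $\alpha_R$, whose disk lies in that face. Each crossing $v$ gives a curve $\beta_v$, which bounds a saddle-shaped disk passing between the two strands and meets $\alpha_R$ once if $R$ has a corner at $v$. There is one more curve $\beta_0$, which encircles $e_0$ and meets $\bm\alpha$ in a single point, lying on $\alpha_{R_1}$. The basepoints $w$ and $z$ lie on either side of $\beta_0$. The generators of $\D$ are the Kauffman states, and
\begin{equation}\label{eqn:thin}
M(\x)-A(\x)\ \text{ is independent of the Kauffman state } \x
\end{equation}
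because $P$ is alternating \cite{OSzAlt}.

We first describe the generators of $\tilde\D$. Remove from $S^3$ the knot and the vertical curtain hanging below it. What remains is simply connected, and it has two lifts, which we call the sheets $+$ and $-$. A path changes sheets each time it passes beneath $K$. Label the lifts $\alpha_R^\pm$ by the sheets containing their disks.

At each crossing $v$, call one side of the overstrand left and the other right, and place the center of the $\beta_v$ disk slightly to the left. The path $\gamma_q$ from a face to $v$ then passes once beneath the overstrand if it arrives through a corner on the right. If it arrives on the left, it does not pass beneath $K$ at all.

The two lifts of $\beta_0$ force every generator of $\tilde\D$ to contain the two lifts of $\beta_0\cap\alpha_{R_1}$. The rest of the generator consists of one point on each $\alpha_R^\pm$, for $R$ not a root. We record it by letting each such face send a token with sign $+$ and a token with sign $-$ to crossings at its corners, possibly the same crossing. Each lift of $\beta_v$ must be used exactly once, which gives the following rule.

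\begin{itemize}
\item[$(*)$] Every crossing receives exactly two tokens. They have opposite signs if they arrive on the same side of the overstrand, and the same sign if they arrive on opposite sides.
\end{itemize}

Fix a generator $\x$ of $\tilde\D$. Let $\eta(v)\in\{-1,0,1\}$ be half the sum of the signs of the tokens at $v$. By $(*)$, $\eta(v)$ is also the sum of the signs of the tokens that arrive at $v$ on the right.

\begin{lemma}\label{potential}
If $\x$ lies in $\s_0$, then there is an integer-valued function $\phi$ on the crossings such that, for every crossing $v$,
\begin{equation}\label{eqn:laplace}
\eta(v)=2\phi(v)-\sum_{t(e)=v}\phi(h(e)).
\end{equation}
\end{lemma}

\begin{proof}
Since $P$ is alternating, each Wirtinger arc passes over exactly one crossing. Let $o_v$ be the arc passing over $v$. Let $\Lambda$ be the Fox coloring group, that is, the abelian group with generators $o_v$ and relators
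\[
r_u=2o_u-\sum_{h(e)=u}o_{t(e)},
\]
one for each crossing $u$.

Given a generic $1$-cycle in $\Sigma^2(K)$, count $+o_v$ each time it passes beneath $o_v$ from sheet $+$ to sheet $-$, and $-o_v$ each time it does so from sheet $-$ to sheet $+$. A meridian of $\tilde K$ contributes $o_v-o_v=0$. A lift of a small horizontal circle beneath both strands of a crossing $u$ contributes $\pm r_u$. If a cycle bounds a surface in general position, then its count is a sum of contributions of these two kinds. So the count defines a homomorphism $\theta:H_1(\Sigma^2(K);\Z)\to\Lambda$.

Let $\y$ be a Kauffman state, and apply $\theta$ to the cycle \eqref{eqn:epsilon} for $\x$ and $L(\y)$. The paths belonging to $\beta_0$ cancel. A token arriving at $v$ on the right contributes its sign times $o_v$, and a token arriving on the left contributes nothing. The tokens of $L(\y)$ cancel in pairs. Therefore
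\[
\theta\big(\epsilon(\x,L(\y))\big)=\sum_v\eta(v)\,o_v.
\]
If $\x$ lies in $\s_0$, this element vanishes in $\Lambda$. Hence $\sum_v\eta(v)o_v=\sum_u\phi(u)r_u$ in the free abelian group, for some integers $\phi(u)$. Comparing the coefficients of $o_v$ gives \eqref{eqn:laplace}.
\end{proof}

We shall show that $\eta$ is too small to satisfy \eqref{eqn:laplace} unless it vanishes. The argument is modeled on the proof that a divisor class on a graph contains only one break divisor; compare \cite{ABKS}.

Call a set $U$ of crossings a \emph{bond} if $U$ and its complement are both nonempty and both span connected subgraphs of $P$. The number of edges directed out of $U$ equals the number directed into $U$. We denote this number by $k(U)$.

\begin{lemma}\label{cut}
For every generator $\x$ and every bond $U$,
\[
\Big|\sum_{v\in U}\eta(v)\Big|\le k(U)-1.
\]
\end{lemma}

\begin{proof}
Each non-root face sends one token of each sign, so the sum of $\eta$ over all crossings is zero. We may therefore replace $U$ by its complement if necessary, and assume that $t(e_0)\notin U$.

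Write $k=k(U)$. The connected plane graph spanned by $U$ has $|U|$ vertices and $2|U|-k$ edges, so its complement in $S^2$ has $|U|-k+2$ components. The rest of $P$ is connected, so it lies in just one of them. The other $|U|-k+1$ components are faces of $P$ with all their corners in $U$. None of them is a root, since both roots have a corner at $t(e_0)$.

These faces send $2(|U|-k+1)$ tokens to $U$, with total sign zero. Since $U$ receives $2|U|$ tokens in all, only $2k-2$ tokens remain. Half the sum of their signs is at most $k-1$ in absolute value.
\end{proof}

\begin{lemma}\label{vanish}
If $\x$ lies in $\s_0$, then $\eta=0$.
\end{lemma}

\begin{proof}
It suffices to show that the function $\phi$ of Lemma \ref{potential} is constant. Suppose not, and let $b$ be its maximum. Let $U_1$ be a component of the subgraph spanned by $\phi^{-1}(b)$. Let $U_2$ be a component of the subgraph spanned by the crossings outside $U_1$, and let $U$ be the complement of $U_2$.

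Every component of the complement of $U_1$ is adjacent to $U_1$, so $U$ is connected and is therefore a bond. Every edge between $U$ and $U_2$ has one end in $U_1$, where $\phi=b$. At its other end $\phi\le b-1$, by the choice of $U_1$.

Now sum \eqref{eqn:laplace} over $U$. Since each crossing is the head of two edges,
\[
\begin{split}
\sum_{v\in U}\eta(v)&=\sum_{h(e)\in U}\phi(h(e))-\sum_{t(e)\in U}\phi(h(e))\\
&=\sum_{e\text{ entering }U}\phi(h(e))-\sum_{e\text{ leaving }U}\phi(h(e))\\
&\ge k(U)\,b-k(U)(b-1)=k(U).
\end{split}
\]
This contradicts Lemma \ref{cut}.
\end{proof}

\begin{lemma}\label{diagonal}
If $\eta=0$, then $\x=L(\y)$ for a Kauffman state $\y$.
\end{lemma}

\begin{proof}
By $(*)$, every crossing receives one token of each sign, and both arrive on the same side of the overstrand. The positive and negative tokens thus define Kauffman states $\y^+$ and $\y^-$. We must show that they are equal.

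Let $\Gamma\subset S^2$ be the graph that joins the center of each face of $P$ to the crossings at its corners. It divides $S^2$ into quadrilaterals, one around each edge of $P$. Kauffman states are matchings in $\Gamma$ that cover all vertices except the two roots.

If $\y^+\ne\y^-$, then their symmetric difference contains a simple closed curve $Z$, passing through $l$ crossings and $l$ face centers. The two roots are corners of a common quadrilateral and do not lie on $Z$, so they lie on the same side of $Z$. Let $\Delta$ be the disk on the other side.

The state $\y^+$ matches the vertices of $Z$ among themselves, so it also matches the interior vertices of $\Delta$ among themselves. Hence $\Delta$ has equally many interior crossings and interior face centers, say $I$ of each.

Let $E$ be the number of quadrilaterals in $\Delta$, which is also the number of edges of $P$ in $\Delta$. The cell structure on $\Delta$ has $2I+2l$ vertices, $2E+l$ edges, and $E$ faces. Euler's formula gives
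\[
E=2I+l-1.
\]

On the other hand, we can count the edges of $P$ in $\Delta$ by their heads. Each interior crossing is the head of two such edges. At a crossing on $Z$, the curve uses the two corners on one side of the overstrand, so it separates the two halves of the understrand. That crossing is therefore the head of exactly one edge in $\Delta$. This gives $E=2I+l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
By Lemmas \ref{vanish} and \ref{diagonal}, $L$ is a bijection from the Kauffman states to the generators of $\tilde\D$ in $\s_0$. The diagram $\tilde\D$ is admissible, since it has a single pair of basepoints and $\Sigma^2(K)$ is a rational homology sphere. It remains to compare the gradings.

Let $D$ be a domain from a Kauffman state $\x$ to a Kauffman state $\y$. Its preimage $\tilde D$ is a domain from $L(\x)$ to $L(\y)$, with the same multiplicities as $D$ at $w$ and $z$. The point measures double, and the Riemann--Hurwitz formula gives $e(\tilde D)=2e(D)-n_w(D)-n_z(D)$. Hence
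\[
\mu(\tilde D)=2\mu(D)-n_w(D)-n_z(D).
\]
By \eqref{eqn:gradings},
\[
\begin{split}
A(L(\x))-A(L(\y))&=A(\x)-A(\y),\\
M(L(\x))-M(L(\y))&=2\big(M(\x)-M(\y)\big)-\big(A(\x)-A(\y)\big).
\end{split}
\]
By \eqref{eqn:thin}, the last expression equals $M(\x)-M(\y)$. So $L$ preserves both relative gradings, and $M-A$ is constant on the generators in $\s_0$.

The differential of the associated graded complex preserves $A$ and lowers $M$ by one. It therefore vanishes, over $\Z$, both in $\D$ and in the $\s_0$ summand of $\tilde\D$. Thus $L$ induces an isomorphism of relatively bigraded groups. Since $\s_0$ is self-conjugate, the ranks of both groups are symmetric under $A\mapsto-A$ \cite{OSzKnot}. It follows that $L$ preserves the absolute Alexander grading as well.
\end{proof}

\section{Observations}

The constant $\lambda$ given by our proof is very large, and for knots in the tables the grid complex is far smaller than ours. The lower bound in Theorem \ref{thm:small} applies to the number of generators of any complex computing these groups. It is not a lower bound on the time needed to find their dimensions. Our complex also does not give the absolute Maslov grading or the full complex $\operatorname{CFK}^\infty$.

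Theorem \ref{thm:alt} gives a closed formula. If $K$ is alternating and has symmetrized Alexander polynomial $\sum_i d_it^i$, then $\HFK(\Sigma^2(K),\tilde K,\s_0;\Z)$ is $\Z^{|d_i|}$ in Alexander grading $i$, and it is supported on a single diagonal. This agrees with the entries for $8_5$, $8_{10}$, and $8_{15}$ through $8_{18}$ in the tables of \cite{Lev}. It also shows that Hendricks's inequality is an equality for every alternating knot.

Neither hypothesis of Theorem \ref{thm:alt} can simply be dropped. For the non-alternating knot $11n_{49}$, the two sides have different ranks \cite[Section 6]{Lev}. For higher covers, take the trefoil and $m=13$. The cover is the Brieskorn sphere $\Sigma(2,3,13)$, which has a single spin$^c$ structure and $\dim\HF=5$ \cite{OSzAbs}, whereas the knot Floer homology of the trefoil has dimension $3$.

Levine's conjecture remains open for non-alternating knots whose knot Floer homology lies on one diagonal, and even for quasi-alternating knots. Lemma \ref{cut} holds for any reduced projection, with $k(U)$ taken to be half the number of edges between $U$ and its complement. However, the maximum principle in Lemma \ref{vanish} relies on the coloring matrix being the Laplacian of a directed graph, and this is a feature of alternating projections. For other projections, there can be additional generators in $\s_0$, and one would need to show that they cancel in homology.

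\end{document}
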